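\documentclass[11pt]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\def\L{{\bf L}}
\def\R{{\mathbb R}}
\def\D{{\cal D}}
\def\O{{\cal O}}
\def\C{{\cal C}}
\def\ve{\varepsilon}
\def\tv{\mathop{\mathrm{Tot.Var.}}}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]

\begin{document}
\title{\bf Uniqueness of Entropy Solutions to Hyperbolic Conservation Laws: a Proof by Interpolation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Take a strictly hyperbolic $n\times n$ system of conservation laws with genuinely nonlinear or linearly degenerate fields and a strictly convex entropy. Bressan and Guerra proved that an entropy weak solution which stays in the domain of the standard Lipschitz semigroup is one of its trajectories. We give a simpler proof. The relative entropy bounds the primitive of the difference of two solutions by the square of the local variation of their common initial data. An interpolation inequality then yields the required $\L^1$ estimate. The local variation at later times never has to be controlled, either for the given solution or for the semigroup.
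\end{abstract}

\section{Introduction}
\label{sec:1}

This note is concerned with uniqueness for the one-dimensional Cauchy problem
\begin{equation}\label{1} u_t+f(u)_x~=~0,\end{equation}
\begin{equation}\label{2} u(0,x)~=~\bar u(x).\end{equation}
The flux $f$ is a smooth map from an open neighborhood $\Omega\subset\R^n$ of the origin into $\R^n$. The system is strictly hyperbolic, and each of its fields is genuinely nonlinear or linearly degenerate. By the classical theory \cite{BiB,Bbook,BLY}, it generates a semigroup $S$ on a domain $\D\subset\L^1(\R;\R^n)$ of functions with small total variation. The map $(t,\bar u)\mapsto S_t\bar u$ is Lipschitz continuous in $\L^1$, say with constant $L$.

The question is whether every admissible solution with values in $\D$ is given by $u(t)=S_t\bar u$. The first answers \cite{BG,BLF,BL} came at the price of an extra regularity hypothesis on $u$. Chen, Krupa and Vasseur \cite{CKV} removed it for a class of $2\times2$ systems, and Bressan and Guerra \cite{BGu} for $n\times n$ systems with a strictly convex entropy. Bressan and De Lellis \cite{BDL} then treated Liu-admissible solutions of general strictly hyperbolic systems.

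Both \cite{BGu} and \cite{BDL} follow the strategy of \cite{B95}, which is to show that
\begin{equation}\label{goal}
\bigl\|u(\tau+h)-S_hu(\tau)\bigr\|_{\L^1}~=~o(h)\qquad\hbox{as }h\to0+,\quad\hbox{for a.e. }\tau .
\end{equation}
Near a jump of $u(\tau,\cdot)$ the estimate is classical. The difficulty lies between the large jumps, where $u$ is compared in $\L^1$ with the solution of a linearized system. The error in this comparison depends on the local variation of $u(t,\cdot)$ for $t>\tau$, which need not be small. The two papers control it through the Lebesgue points of countably many local variation functions, and through a partition of the line adapted to these functions.

We also prove (\ref{goal}), but we estimate the \emph{primitive} $w$ of $u(\tau+h)-S_hu(\tau)$. The argument rests on two observations.
\begin{itemize}
\item[(i)] In the equation for $w$, the linearization error is quadratic and contains no derivatives. The relative entropy therefore bounds it in terms of $u(\tau,\cdot)$ alone. This leads to $\|w\|_{\L^1}=o(h^2)$.
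\item[(ii)] One has $\|w_x\|_{\L^1}^2\le4\|w\|_{\L^1}\tv\{w_x\}$. Hence the global bound on the variation, valid throughout $\D$, is enough to recover (\ref{goal}).
\end{itemize}
The tools themselves are known. The relative entropy estimate is due to Dafermos \cite{D79} and DiPerna \cite{DP}. Its use on a row of trapezoids of size $h$ is taken from \cite[Section~2]{BGu}, where it yields an auxiliary bound, linear in the variation. Estimating an error in a negative norm and interpolating with a BV bound is the method of Nessyahu and Tadmor \cite{NT} for scalar equations. For systems, weak residuals and BV bounds are combined in \cite{BCS}. What appears to be new is that (i) and (ii) together settle the uniqueness problem.

The hypotheses are those of \cite{BGu}. Let $\eta\in\C^2(\Omega)$ be an entropy with flux $q$, that is $\nabla q=\nabla\eta\,Df$. Suppose that, for some $c_0>0$,
\begin{equation}\label{cvx}
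\eta(\omega\,|\,u^*)~\doteq~\eta(\omega)-\eta(u^*)-\nabla\eta(u^*)\cdot(\omega-u^*)~\ge~c_0|\omega-u^*|^2\qquad\hbox{for all }\omega,u^*\in\Omega .
\end{equation}
We call $u$ an \emph{entropy weak solution} if it has the following two properties.
\begin{itemize}
\item[{\bf (A1)}] {\it The map $t\mapsto u(t,\cdot)$ is $\L^1$-continuous from $[0,T]$ into $\D$, and (\ref{1}) holds in the sense of distributions on $\,]0,T[\,\times\R$.}
\item[{\bf (A2)}] {\it On the same strip, $\eta(u)_t+q(u)_x\le0$ in the sense of distributions.}
\end{itemize}

\begin{theorem}[Bressan--Guerra]\label{t:1}
Assume that (\ref{1}) is strictly hyperbolic, that each field is genuinely nonlinear or linearly degenerate, and that $\eta$ is an entropy satisfying (\ref{cvx}). If $u$ satisfies {\bf (A1)}, {\bf (A2)} and (\ref{2}), then $u(t)=S_t\bar u$ for all $t\in[0,T]$.
\end{theorem}

Section~\ref{sec:2} lists the classical facts we use and proves two short lemmas. The theorem is deduced in Section~\ref{sec:3}. Section~\ref{sec:4} contains remarks on which the proof does not depend.

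\section{Preliminary lemmas}
\label{sec:2}

BV functions of $x$ are taken right continuous. Let $M$ bound the total variation of the elements of $\D$. Being integrable, they take values in the ball $B\doteq\{|\omega|\le M\}$. As usual in this theory, $M$ is so small that $B\subset\Omega$ and Lax's local analysis of shocks and Riemann problems applies to states in $B$.

We say that $U$ is the \emph{blow-up} of $u$ at $(\tau,y)$ if, as $h\to0+$,
\begin{equation}\label{blow}
u^h(t,x)~\doteq~u(\tau+ht,\,y+hx)~\longrightarrow~U(t,x)\qquad\hbox{in }\L^1_{loc}\bigl([0,1]\times\R\bigr).
\end{equation}
We quote four classical results. All of them are also used in \cite{BGu}.

\begin{itemize}
\item[{\bf (F1)}] A function satisfying {\bf (A1)} is Lipschitz continuous from $[0,T]$ into $\L^1$ \cite[Theorem~4.3.1]{Dbook}. Hence, by \cite[Theorem~2.9]{Bbook},
\[
\bigl\|u(t)-S_tu(0)\bigr\|_{\L^1}~\le~L\int_0^t\liminf_{h\to0+}\frac{\|u(\tau+h)-S_hu(\tau)\|_{\L^1}}{h}\,d\tau .
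\]

\item[{\bf (F2)}] Each trajectory $v(t)=S_t\bar v$ is an entropy weak solution. If $y\in\R$ and $U^\sharp$ is Lax's self-similar solution of the Riemann problem with states $\bar v(y\pm)$, then
\[
\lim_{h\to0+}\frac1h\int_{-Rh}^{Rh}\bigl|v(h,y+x)-U^\sharp(h,x)\bigr|\,dx~=~0\qquad\hbox{for every }R>0.
\]
See \cite[Chapters 7--9]{Bbook} or \cite{BiB}. By rescaling and bounded convergence, $U^\sharp$ is thus the blow-up of $v$ at $(0,y)$.

\item[{\bf (F3)}] If $u$ satisfies {\bf (A1)}, there is a null set ${\cal N}$ of times such that, whenever $\tau\in\,]0,T[\,\setminus{\cal N}$ and $u(\tau,\cdot)$ jumps at $y$, the blow-up of $u$ at $(\tau,y)$ exists and has the form
\begin{equation}\label{U}
U(t,x)~=~\begin{cases}u^-&\hbox{if }x<\lambda t,\\ u^+&\hbox{if }x>\lambda t,\end{cases}
\end{equation}
with $u^\pm=u(\tau,y\pm)$ and $\lambda\in\R$. See \cite[Theorem~2.6]{Bbook}, or Lemma~\ref{l:41} below.

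\item[{\bf (F4)}] If $u^\pm\in B$ and the function (\ref{U}) satisfies (\ref{1}) and the entropy inequality in the sense of distributions, then its jump is a Lax shock or a contact discontinuity. In other words, $U$ is Lax's solution of the Riemann problem with states $u^\pm$. See \cite{Lax} or \cite[Section~8.5]{Dbook}.
\end{itemize}

The flux of the relative entropy in (\ref{cvx}) is
\[
q(\omega\,|\,u^*)~\doteq~q(\omega)-q(u^*)-\nabla\eta(u^*)\cdot\bigl(f(\omega)-f(u^*)\bigr).
\]
Both $\eta(\cdot\,|\,u^*)$ and $q(\cdot\,|\,u^*)$ vanish at $u^*$ together with their gradients, so both are $\O(1)\,|\omega-u^*|^2$ on $B\times B$. Here $\O(1)$ is a quantity bounded in terms of $f$, $\eta$ and $B$ only. The change of variable $t\mapsto\kappa t$ divides $f$ and $q$ by $\kappa$. In view of (\ref{cvx}), taking $\kappa$ large we may assume that
\begin{equation}\label{speed}
\bigl|q(\omega\,|\,u^*)\bigr|\le\eta(\omega\,|\,u^*),\qquad|\lambda_i(u^*)|\le1\qquad\hbox{for all }\omega,u^*\in B,
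\end{equation}
where $\lambda_1,\ldots,\lambda_n$ are the eigenvalues of $Df$.

Now let $u,v$ be entropy weak solutions with $u(0)=v(0)$, and define
\begin{equation}\label{w}
w(t,x)~\doteq~\int_{-\infty}^x(u-v)(t,\xi)\,d\xi~=~\int_0^t\bigl(f(v)-f(u)\bigr)(s,x)\,ds .
\end{equation}
For each $t$, the second equality holds for a.e.~$x$. Indeed, by (\ref{1}) the two integrals have the same distributional derivative in $x$, and both tend to zero as $x\to-\infty$. Thus $w$ is Lipschitz continuous, with
\[
w_x=u-v,\qquad w_t=f(v)-f(u),\qquad w(0,\cdot)=0.
\]

\begin{lemma}\label{l:21}
There is a constant $C$, depending only on $f,\eta,B$, such that for $0<h\le T$ and every bounded interval $]a,b[$ with $b-a>2h$,
\begin{equation}\label{quad}
\int_{a+h}^{b-h}|w(h,x)|\,dx~\le~C\,h\,(b-a)\,\Big(\tv\bigl\{u(0,\cdot)\,;\,]a,b[\,\bigr\}\Big)^2 .
\end{equation}
\end{lemma}

\noindent{\bf Proof.} {\bf 1.} Let $u^*$ be any value taken by $u(0,\cdot)$ on $]a,b[$, and call $\sigma$ the total variation appearing in (\ref{quad}). Then $|u(0,x)-u^*|\le\sigma$ on $]a,b[$. By {\bf (A1)} and {\bf (A2)},
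\[
\eta(u\,|\,u^*)_t+q(u\,|\,u^*)_x~\le~0 .
\]
For $0<t\le h$, integrate this inequality over the trapezoid $\{(s,x)\,;\ 0<s<t,\ a+s<x<b-s\}$. By (\ref{speed}), no relative entropy enters through the slanted sides. Therefore
\begin{equation}\label{L2}
c_0\int_{a+t}^{b-t}|u(t,x)-u^*|^2\,dx~\le~\int_a^b\eta\bigl(u(0,x)\,|\,u^*\bigr)\,dx~=~\O(1)\,(b-a)\,\sigma^2 .
\end{equation}
Since $v(0)=u(0)$, the same bound holds for $v$.

\medskip
\noindent{\bf 2.} Set $A=Df(u^*)$. Expanding $f$ around $u^*$ we find, almost everywhere,
\begin{equation}\label{lin}
w_t+Aw_x~=~G~\doteq~f(v)-f(u)-A(v-u)~=~\O(1)\,\bigl(|u-u^*|^2+|v-u^*|^2\bigr).
\end{equation}
Let $l_i$ be a unit left eigenvector of $A$, with eigenvalue $\lambda_i$. Multiplying (\ref{lin}) by $l_i$ and integrating along lines of speed $\lambda_i$ gives
\[
l_i\cdot w(h,x)~=~\int_0^h l_i\cdot G\bigl(t,\,x-\lambda_i(h-t)\bigr)\,dt\qquad\hbox{for a.e. }x .
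\]
By strict hyperbolicity, $|w|=\O(1)\sum_i|l_i\cdot w|$, uniformly for $u^*$ in the compact set $B$. Since $|\lambda_i|\le1$, it follows that
\[
\int_{a+h}^{b-h}|w(h,x)|\,dx~=~\O(1)\int_0^h\!\!\int_{a+t}^{b-t}|G(t,x)|\,dx\,dt~=~\O(1)\,h\,(b-a)\,\sigma^2,
\]
where the last step uses (\ref{lin}) and (\ref{L2}). \qed

\medskip
The second lemma is the familiar $\L^1$ version of Landau's inequality.

\begin{lemma}\label{l:22}
If $z\in\L^1(\R;\R^n)$ is Lipschitz continuous and $z'$ has bounded variation, then
\[
\|z'\|_{\L^1}^2~\le~4\,\|z\|_{\L^1}\cdot\tv\{z'\}.
\]
\end{lemma}

\noindent{\bf Proof.} For any $\delta>0$,
\[
z'(x)~=~\frac{z(x+\delta)-z(x)}{\delta}+\frac1\delta\int_0^\delta\bigl(z'(x)-z'(x+s)\bigr)\,ds .
\]
Since $\|z'-z'(\cdot+s)\|_{\L^1}\le s\tv\{z'\}$, this gives $\|z'\|_{\L^1}\le\frac2\delta\|z\|_{\L^1}+\frac\delta2\tv\{z'\}$. Now minimize over $\delta$. \qed

\section{Proof of the theorem}
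\label{sec:3}

By {\bf (F1)}, it suffices to prove (\ref{goal}) at each time $\tau\in\,]0,T[\,\setminus{\cal N}$. Fix such a time and move it to $\tau=0$ by a translation. Set $v(t)\doteq S_tu(0)$ and define $w$ by (\ref{w}).

\medskip
\noindent{\bf 1.} Let $y$ be a jump point of $u(0,\cdot)$. By {\bf (F3)}, the blow-up $U$ of $u$ at $(0,y)$ is a single jump. It inherits (\ref{1}) and the entropy inequality from the rescaled functions $u^h$. By {\bf (F4)} and {\bf (F2)}, $U$ is then also the blow-up of $v$ at $(0,y)$. The second formula in (\ref{w}) now gives
\begin{equation}\label{jump}
\frac1{h^2}\int_{y-2h}^{y+2h}|w(h,x)|\,dx~=~\O(1)\int_0^1\!\!\int_{-2}^{2}|u^h-v^h|\,dx\,dt~\longrightarrow~0\qquad\hbox{as }h\to0+.
\end{equation}

\medskip
\noindent{\bf 2.} We claim that
\begin{equation}\label{weak}
\|w(h,\cdot)\|_{\L^1}~=~o(h^2).
\end{equation}
Let $\mu$ be the total variation measure of $u(0,\cdot)$. Given $\ve>0$, let $Y$ be the finite set of points $y$ with $\mu(\{y\})\ge\ve$. Consider the intervals
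\[
I_k\doteq\bigl[kh,\,(k+1)h\bigr],\qquad J_k\doteq\,\bigl](k-1)h,\,(k+2)h\bigr[\,,\qquad k\in{\mathbb Z}.
\]
No point belongs to more than three of the $J_k$, hence $\sum_k\mu(J_k)\le3M$.

The measure $\mu$ is finite, and its atoms outside $Y$ have mass $<\ve$. We can thus cover $\R$ with finitely many open intervals $J$, two of them half-lines, such that $\mu(J\setminus Y)<\ve$. For $h$ small, every $J_k$ lies in one of them. For each $k$ there are then two possibilities.
\begin{itemize}
\item $J_k$ contains a point $y\in Y$. In this case $I_k\subset[y-2h,\,y+2h]$.
\item $J_k\cap Y=\emptyset$. In this case $\mu(J_k)<\ve$, and Lemma~\ref{l:21} gives $\int_{I_k}|w(h,x)|\,dx\le3Ch^2\,\ve\,\mu(J_k)$.
\end{itemize}
Summing over $k$ we obtain
\[
\frac1{h^2}\,\|w(h,\cdot)\|_{\L^1}~\le~9CM\ve+\sum_{y\in Y}\frac1{h^2}\int_{y-2h}^{y+2h}|w(h,x)|\,dx .
\]
By (\ref{jump}), the finite sum tends to zero with $h$. Since $\ve$ is arbitrary, (\ref{weak}) follows.

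\medskip
\noindent{\bf 3.} Both $u(h)$ and $v(h)$ belong to $\D$, so $w_x(h,\cdot)=u(h)-v(h)$ has total variation at most $2M$. By Lemma~\ref{l:22} and (\ref{weak}),
\[
\bigl\|u(h)-S_hu(0)\bigr\|_{\L^1}^2~\le~8M\,\|w(h,\cdot)\|_{\L^1}~=~o(h^2).
\]
This is (\ref{goal}), and the theorem is proved. \qed

\section{Concluding remarks}
\label{sec:4}

Several ingredients of \cite{BGu,BDL} have disappeared: the countable family of local variation functions, the partition adapted to it, and the $\L^1$ comparison of $u$ with a linear system. The covering of the jump set by Lipschitz graphs in \cite{BDL} is not needed either. Moreover, Lemma~\ref{l:21} treats $u$ and the semigroup trajectory alike. For this reason we do not have to quote the comparison between $S$ and the linearized system, as both papers do. Nor do we need a bound on the local variation of the trajectories, as in the abstract form of the Bressan--De Lellis theorem stated in \cite[Theorem~2.12]{CGM}.

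On the other hand, the entropy is essential in (\ref{L2}). Our argument gives the whole of the theorem in \cite{BGu}, but not its extension in \cite{BDL} to systems without a convex entropy.

Finally, {\bf (F3)} is usually derived from the structure theorem for BV functions of two variables. A reader who prefers to avoid geometric measure theory can use the following direct argument. Lift the solution to a paraboloid, setting
\[
\Phi(\omega)\doteq\bigl(\omega,|\omega|^2\bigr)\in\R^{n+1},\qquad V(t)\doteq\tv\bigl\{\Phi(u(t,\cdot))\,;\,\R\bigr\},
\]
with the variation measured in the Euclidean norm. The function $V$ is bounded and lower semicontinuous, so almost every time is one of its Lebesgue points.

\begin{lemma}\label{l:41}
Let $u$ satisfy {\bf (A1)} and let $\tau\in\,]0,T[$ be a Lebesgue point of $V$. At every jump point $y$ of $u(\tau,\cdot)$, the blow-up of $u$ exists and has the form (\ref{U}), with $u^\pm=u(\tau,y\pm)$.
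\end{lemma}

\noindent{\bf Proof.} {\bf 1.} The functions $u^h$ in (\ref{blow}) obey the same bounds as $u$ on their values, their total variation, and their $\L^1$-Lipschitz constant in time. By Helly's theorem, every sequence $h\to0+$ has a subsequence along which $u^h(t)\to U(t)$ in $\L^1_{loc}(\R)$ for all $t\in[0,1]$. The limit is a weak solution of the Riemann problem with states $u^\pm$. Moreover $U(t)-U(0)\in\L^1$, hence $U(t,\pm\infty)=u^\pm$. Since $\tau$ is a Lebesgue point, along a further subsequence $V(\tau+ht)\to V(\tau)$ for a.e.~$t\in[0,1]$.

\medskip
\noindent{\bf 2.} Fix such a $t$. For $R,\delta>0$ and $h<\delta/R$ we have
\[
\tv\bigl\{\Phi(u^h(t))\,;\,|x|<R\bigr\}+\tv\bigl\{\Phi(u(\tau+ht))\,;\,|x-y|>\delta\bigr\}~\le~V(\tau+ht),
\]
where the second term is the sum of the variations on two half-lines. Let $h\to0$, using the lower semicontinuity of the variation. Then let $R\to\infty$ and $\delta\to0$. The result is
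\[
\tv\bigl\{\Phi(U(t))\,;\,\R\bigr\}~\le~\bigl|\Phi(u^+)-\Phi(u^-)\bigr| .
\]
Hence $\Phi(U(t,\cdot))$ runs monotonically along the segment from $\Phi(u^-)$ to $\Phi(u^+)$. This segment meets the paraboloid only at its endpoints. Therefore $U(t,\cdot)$ consists of one jump from $u^-$ to $u^+$, at some point $\gamma(t)$. Integrating (\ref{1}) over $[0,t]\times\R$ gives
\[
\gamma(t)\,(u^+-u^-)~=~t\,\bigl(f(u^+)-f(u^-)\bigr).
\]
Thus $\gamma(t)=\lambda t$ for a.e.~$t$, with $\lambda$ determined by $u^\pm$. The limit does not depend on the subsequence, so the whole family $u^h$ converges to it. \qed

\end{document}
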